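\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem*{conventions}{Conventions}

\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Knum}{\mathsf K_0^{\mathrm{num}}}
\newcommand{\mcO}{\mathcal O}
\newcommand{\mcE}{\mathcal E}
\newcommand{\mcR}{\mathcal R}
\newcommand{\sfp}{\mathsf p}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
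\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}

\title{Exceptional Bases on Surfaces via the Hodge Index Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krah proved that mutations and sign changes act transitively, up to isometry, on the exceptional bases of the numerical Grothendieck group of a surface, and that no isometry is needed when the rank $n$ is at most $12$. We give a short proof from Riemann--Roch and the Hodge index theorem, which assumes neither Perling's algorithm nor Vial's classification. Krah's theorem on the blow-up of the plane in $9$ points follows as a corollary. His argument uses the equality $K^2=12-n$, which turns out not to be automatic. We show with the cone theorem that the first statement holds without it, and we show that the action is transitive exactly when $K^2=12-n\geq 0$.
\end{abstract}

\maketitle

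\section{Introduction}

The braid group acts by mutations on the full exceptional collections of a triangulated category. Bondal and Polishchuk \cite{BP} conjectured that this action is transitive up to shifts. The conjecture holds for del Pezzo surfaces \cite{KO} but fails in general \cite{CHS, Nor}. One can ask the same question about exceptional bases of the numerical Grothendieck group of a surface. Building on \cite{HP, Per, Via, Kuz}, Krah \cite[Thm.~1.2]{Kra} gave the following answer.

\begin{theorem}[Sections \ref{se:i} and \ref{se:ii}]\label{thm:main}
Let $X$ be a smooth projective surface over a field with $\chi(\mcO_X)=1$. Put $n=\rk\Knum(X)$, and let $e_\bullet$, $f_\bullet$ be exceptional bases of $\Knum(X)$.
\begin{enumerate}
\item For some automorphism $\phi$ of $\Knum(X)$ which preserves ranks and the Euler pairing, $\phi(e_\bullet)$ and $f_\bullet$ are related by mutations and sign changes.
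\item If $n\leq 12$ and $K_X^2=12-n$, one can take $\phi=\mathrm{id}$.
\end{enumerate}
\end{theorem}

The equality $K_X^2=12-n$ holds for instance for complex surfaces with $p_g=q=0$. It does not appear in the statement of \cite[Thm.~1.2]{Kra}, but it is used in the proof of both parts. In \cite[Rmk.~2.13]{Kra} it is inferred from \cite[Thm.~3.1]{Via}, which however only concerns bases of rank one elements. Example~\ref{ex:real} shows that the equality can fail. We prove (i) without it. It cannot be omitted from (ii): on every surface which has an exceptional basis and violates the equality, the action is not transitive (Proposition~\ref{prop:defect}). Thus Theorem~\ref{thm:main} covers all cases in which the statement of \cite{Kra} is true.

The purpose of this paper is to give a simple proof. Krah's proof of (i) rests on Vial's classification, on a calculus of blow-ups of pseudolattices, and above all on Perling's algorithm \cite{Per}, \cite[Thm.~5.8]{Kuz}, which reduces all ranks to $0$ or $1$. The related classification of Harder--Thompson \cite{HT} also builds on \cite{Kuz}. For (ii), Krah passes to the derived category of a very general blow-up of $\bbP^2_\bbC$. There he uses results on negative curves, Nagata's work on Cremona transformations, the main theorem of \cite{EL}, the structure of exceptional objects on del Pezzo surfaces, and an explicit sequence of thirteen mutations.

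We use none of these results. If $K_X^2=12-n$, our only inputs are Riemann--Roch and the Hodge index theorem. In the remaining case of (i) we also need the cone theorem for surfaces.

In Section~\ref{se:i} we bring an exceptional basis into a standard form. As in Perling's work and its treatment by Kuznetsov, we minimize the ranks and study the associated toric system. Lemma~\ref{lem:toric}, the inequality \eqref{eq:minimal} and the idea of combining it with the Hodge index theorem come from there. Those authors go on to construct a fan in a plane and to study its convexity. We replace this part by the one-line identity \eqref{eq:squares}, and we do not contract elements of rank zero. What remains is a parity argument and a case of Markov's descent.

In Section~\ref{se:ii} we connect any two standard bases, using M.~Noether's classical inequality. A Cremona transformation is realized by exchanging two orthogonal members of a basis. For related realizations of the Weyl group on del Pezzo surfaces, in which orthogonal reorderings also occur, see \cite{Bou, NV}. Since our proof of (ii) is numerical, we can reverse the order of \cite{Kra} and deduce from it Krah's second result \cite[Thm.~1.3]{Kra}.

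\begin{theorem}[Section \ref{se:nine}]\label{thm:nine}
On the blow-up of $\bbP^2_\bbC$ in $9$ very general points, all numerically exceptional collections of $12$ line bundles are full exceptional collections, and they lie in a single orbit under mutations and shifts.
\end{theorem}

Finally, Section~\ref{se:sharp}, which is not needed for these proofs, shows that both hypotheses of Theorem~\ref{thm:main}~(ii) are necessary. In particular the bound $12$ is optimal, a question left open in \cite[Rmk.~5.4]{Kra}.

\begin{conventions}
Surfaces are smooth and projective. The base field is arbitrary unless specified. Statements and numbers quoted from \cite{Kra} refer to the arXiv version.
\end{conventions}

\section{Exceptional Bases and Toric Systems}

Fix a surface $X$ with $\chi(\mcO_X)=1$. It is geometrically connected, because $h^0(\mcO_X)$ divides $\chi(\mcO_X)$. Write $G=\Knum(X)$, $n=\rk G$, $N=\Pic(X)/{\sim_{\mathrm{num}}}$ and $K=K_X$.

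\subsection{The Euler pairing}
The Chern character $(r,c,\ch_2)$ identifies $G_\bbQ$ with $\bbQ\oplus N_\bbQ\oplus\bbQ$. The \emph{degree} of $D\in N_\bbQ$ is $-K\cdot D$, and that of $v\in G_\bbQ$ is $d(v)=-K\cdot c(v)$. Riemann--Roch reads
\begin{equation}\label{eq:RR}
\chi(v,w)=r(v)r(w)+\tfrac12\bigl(r(v)d(w)-r(w)d(v)\bigr)-c(v)\cdot c(w)+r(v)\ch_2(w)+r(w)\ch_2(v).
\end{equation}
It implies that $D^2\equiv K\cdot D \pmod 2$ for $D\in N$, and that
\begin{align}
\chi(v,w)-\chi(w,v)&=r(v)d(w)-r(w)d(v),\label{eq:skew}\\
\chi(v,w)&=-c(v)\cdot c(w)\qquad\text{if } r(v)=r(w)=0.\label{eq:zero}
\end{align}
The element $\sfp=(0,0,1)\in G_\bbQ$ satisfies $\chi(\sfp,v)=\chi(v,\sfp)=r(v)$. By the Hodge index theorem, $N$ has signature $(1,n-3)$. In particular:
\begin{equation}\label{eq:hodge}
\text{two nonzero orthogonal classes of square $\geq0$ in $N_\bbR$ are isotropic and proportional.}
\end{equation}

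\subsection{Mutations}
A basis $e_\bullet=(e_1,\dots,e_n)$ of $G$ is \emph{exceptional} if $\chi(e_i,e_i)=1$ and $\chi(e_j,e_i)=0$ for $i<j$. By \eqref{eq:skew}, its Gram matrix is determined by ranks and degrees:
\begin{equation}\label{eq:gram}
\chi(e_i,e_j)=r(e_i)d(e_j)-r(e_j)d(e_i)\qquad\text{for } i<j.
\end{equation}
A \emph{mutation} replaces two adjacent members $(x,y)$ by
\[
(y-\chi(x,y)x,\ x)\qquad\text{or}\qquad (y,\ x-\chi(x,y)y).
\]
We say that we \emph{move $y$ to the left}, respectively \emph{move $x$ to the right}; only the element being moved changes. These operations are mutually inverse and yield exceptional bases. We write $e_\bullet\sim f_\bullet$, and call the bases \emph{equivalent}, if they are related by mutations and sign changes. Isometries of $(G,\chi)$ commute with mutations and sign changes, so they preserve equivalence.

\subsection{Toric systems}
Call an exceptional basis \emph{sorted} if it has the form
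\[
(a_1,\dots,a_l,b_1,\dots,b_s)\qquad\text{with } r(a_i)=0 \text{ and } r_j:=r(b_j)>0.
\]
By \eqref{eq:zero}, the classes $E_i=c(a_i)$ are pairwise orthogonal of square $-1$. Their orthogonal complement $V\subseteq N_\bbQ$ therefore has signature $(1,s-3)$, and $s\geq3$.

Let $b_{s+1}$ be the result of moving $b_1$ to the right end. We call $(a_\bullet,b_2,\dots,b_{s+1})$ the \emph{rotated} basis. Since $b_{s+1}-b_1$ is a combination of $b_2,\dots,b_s$, we have $\chi(b_{s+1},b_1)=1$. Thus $\chi(b_{s+1},v)=\chi(v,b_1)$ for $v=b_1,\dots,b_s$. These elements span $\{v\in G_\bbQ\mid\chi(v,a_i)=0\text{ for all }i\}$, which contains $\sfp$. Taking $v=\sfp$ gives $r_{s+1}:=r(b_{s+1})=r_1$.

Put $u_j=b_j/r_j$ for $1\leq j\leq s+1$. For $1\leq j\leq s$ put
\[
A_j=c(u_{j+1}-u_j),\qquad \delta_j=-K\cdot A_j,\qquad w_j=1/r_j^2,
\]
and read the indices of $A$, $\delta$, $w$ modulo $s$. The $A_j$ form the \emph{toric system} of the basis, cf.\ \cite{HP, Per, Kuz}. By \eqref{eq:gram}, $\chi(b_j,b_{j+1})=r_jr_{j+1}\delta_j$.

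\begin{lemma}\label{lem:toric}
The classes $A_j$ lie in $V$ and satisfy
\[
A_j^2=\delta_j-w_j-w_{j+1},\qquad A_{j-1}\cdot A_j=w_j,\qquad A_i\cdot A_j=0\quad\text{for } i\neq j,\,j\pm1.
\]
\end{lemma}

\begin{proof}
We apply \eqref{eq:zero}. First, $A_j\cdot E_i=-\chi(u_{j+1}-u_j,a_i)=0$. The formula for $A_j^2$ follows from $\chi(u_j,u_{j+1})=\delta_j$ and $\chi(u_{j+1},u_j)=0$. For $1\leq i<j\leq s$,
\[
A_i\cdot A_j=-\chi(u_{j+1}-u_j,\,u_{i+1}-u_i)=\chi(u_j,u_{i+1})+\chi(u_{j+1},u_i).
\]
The first summand is $w_j$ if $j=i+1$, and zero otherwise. The second is $w_1$ if $(i,j)=(1,s)$, and zero otherwise.
\end{proof}

\section{Proof of Theorem \ref{thm:main} (i)}\label{se:i}

\begin{definition}\label{def:standard}
An exceptional basis is \emph{standard} if it is of one of the following types, for some $D\in N$.
\begin{itemize}
\item \emph{Plane type:} $(a_1,\dots,a_l,b_1,b_2,b_3)$, with ranks $(0,\dots,0,1,1,1)$ and first Chern classes
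\[(E_1,\dots,E_l,\ D,\ D+H,\ D+2H).\]
Here $H,E_1,\dots,E_l$ is an orthogonal basis of $N$ with $H^2=1$, $E_i^2=-1$ and $K=-3H+\sum m_iE_i$, and the $m_i=d(a_i)$ are positive odd integers.
\item \emph{Quadric type:} $(b_1,b_2,b_3,b_4)$, with all ranks $1$ and first Chern classes
\[(D,\ D+F,\ D+F',\ D+F+F').\]
Here $F,F'$ is a basis of $N$ with $F^2=F'^2=0$, $F\cdot F'=1$ and $K=-2F-2F'$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:standard}
Every exceptional basis of $G$ is equivalent to a standard one.
\end{theorem}

\begin{proof}
In the given equivalence class choose a \emph{minimal} basis, that is, one for which $\sum|r(e_i)|$ is least. Moving an element past an element of rank zero does not change its rank, so we may assume that the basis is sorted. The rotated basis is minimal too.

\emph{Step 1: the set $J=\{j\in\bbZ/s\mid\delta_j>0\}$ has at least three elements.}
Lemma~\ref{lem:toric} says that for $x\in\bbQ^{\bbZ/s}$,
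\begin{equation}\label{eq:squares}
\Bigl(\sum_j x_jA_j\Bigr)^2=\sum_j\delta_jx_j^2-\sum_j w_j(x_j-x_{j-1})^2 .
\end{equation}
If $|J|\leq2$, choose $s-2$ indices outside $J$. A nonzero $x$ supported on them is not constant, so the right hand side is negative. Hence $V$ contains a negative definite subspace of dimension $s-2$, contrary to its signature.

\emph{Step 2: we have}
\begin{equation}\label{eq:minimal}
A_j^2\geq|w_j-w_{j+1}|\qquad\text{for } j\in J.
\end{equation}
Consider the two mutations of $(b_j,b_{j+1})$, in the rotated basis if $j=s$. One multiplies the rank $r_{j+1}$ by $1-\delta_j/w_j$, the other multiplies $r_j$ by $1-\delta_j/w_{j+1}$. By minimality both factors have absolute value at least $1$. As $\delta_j>0$, this means $\delta_j\geq2\max(w_j,w_{j+1})$, which is \eqref{eq:minimal}.

\emph{Step 3: the case $s=3$.}
Now $J=\bbZ/3$ and $V$ is a line. Hence $A_1^2=(A_1\cdot A_2)(A_1\cdot A_3)/(A_2\cdot A_3)=w_1w_2/w_3$. With $S=r_1^2+r_2^2+r_3^2$, Lemma~\ref{lem:toric} and \eqref{eq:minimal} give
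\[
\chi(b_1,b_2)=\frac{S}{r_1r_2},\qquad r_3^2\geq|r_1^2-r_2^2|,
\]
and similarly for the pairs $(b_2,b_3)$ and $(b_3,b_4)$. Let $x\leq y\leq z$ be the three ranks. They have no common factor, since $r(\mcO_X)=1$. We have shown that $xy$, $xz$ and $yz$ divide $S$, and that $z^2\leq x^2+y^2$. Thus
\[
2yz<S\leq2(x^2+y^2)\leq4yz.
\]
Equality in the last step forces $x=y=z$, so in any case $S=3yz$. It follows that $x$ divides $3y$ and $3z$, hence $x\mid3$. If $x=3$, then $3\mid y^2+z^2$, so $3$ divides all the ranks, which is impossible. So $x=1$. Then $z^2\leq1+y^2$ gives $z=y$, and $S=3yz$ gives $y=1$.

Now $A_1^2=A_1\cdot A_2=1$, so $H:=A_1=A_2$ is an integral class of square $1$ and degree $\delta_1=3$. The classes $H,E_1,\dots,E_l$ have a unimodular Gram matrix, so they form a basis of $N$. The degrees $d(a_i)$ are odd because $E_i^2=-1$, and sign changes make them positive. The basis is then of plane type.

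\emph{Step 4: the case $s\geq4$.}
By Step 1, $J$ contains two indices $i,j$ which are not neighbours in $\bbZ/s$. The classes $A_i$ and $A_j$ are nonzero and orthogonal. By \eqref{eq:minimal} and \eqref{eq:hodge} they are isotropic and proportional. Hence $A_j\cdot A_{i\pm1}\neq0$, so both neighbours of $i$ are neighbours of $j$. This forces $s=4$. After rotating if necessary, $\{i,j\}=\{1,3\}$.

From $A_1^2=0$ and \eqref{eq:minimal} we get $r_1=r_2$ and $\delta_1=2/r_1^2$. The integral class $c(b_2-b_1)=r_1A_1$ is isotropic, so its degree $2/r_1$ is an even integer. Thus $r_1=1$. The same argument applies to $A_3$, and therefore
\begin{equation}\label{eq:shape}
r_1=r_2=r_3=r_4=1,\qquad d(b_2-b_1)=d(b_4-b_3)=2.
\end{equation}

In any minimal sorted basis satisfying \eqref{eq:shape}, the number $t=d(b_3-b_2)=\chi(b_2,b_3)$ is even. Indeed, a mutation and a sign change replace $(b_3,b_4)$ by $(b_4,2b_4-b_3)$ or by $(2b_3-b_4,b_3)$. This preserves \eqref{eq:shape} and changes $t$ by $\pm2$. If $t$ were odd, we could reach $t=1$, and one more mutation would replace $b_3$ by the rank zero element $b_3-b_2$.

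Suppose that $l>0$, and let $m=d(a_l)$, which is odd. Moving $a_l$ to the right past $b_1,b_2$ turns it into $a'=a_l+mb_1-mb_2$, of rank $0$ and degree $-m$. Moving $b_2$ and $b_1$ to the right past $a'$ turns them into $b_2+ma'$ and $b_1+ma'$. We obtain a minimal sorted basis satisfying \eqref{eq:shape} in which $t$ has become $t+m^2$. This is odd, a contradiction.

So $l=0$, and we can arrange $t=0$. By Lemma~\ref{lem:toric}, $F=A_1$ and $F'=A_1+A_2$ are isotropic of degree $2$ with $F\cdot F'=1$. They form a basis of $N$. Finally $A_3=F$, as $A_3$ is proportional to $F$ and has the same degree. The basis is of quadric type.
\end{proof}

The next lemma is only needed when $K^2\neq12-n$. We use the cone theorem in the following form \cite[Thms.~1.4 and 2.1]{Mor}, \cite[Thms.~1.24 and 1.28]{KM}. Let $Y$ be a surface over an algebraically closed field and $A$ an ample class. Unless $K_Y$ is nef, or $Y$ is $\bbP^2$ or a $\bbP^1$-bundle over a curve, there are $t>0$ and a $(-1)$-curve $E$ such that $A+tK_Y$ is nef and orthogonal to $E$.

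\begin{lemma}\label{lem:bound}
If $N$ is unimodular, then $K^2+n\geq3$.
\end{lemma}

\begin{proof}
Let $Y$ be a surface over an algebraically closed field with $\chi(\mcO_Y)=1$. Let $M$ be a unimodular sublattice of $\Pic(Y)/{\sim_{\mathrm{num}}}$ containing $K_Y$ and an ample class $A$. We show that $K_Y^2+\rk M\geq1$. The lemma is the case where $Y$ is the base change of $X$ and $M=N$.

If $M$ contains the class of a $(-1)$-curve $E$, contract $E$ and replace $M$ by $M\cap E^\perp$. The new lattice contains $K_Y-E$ and $A+(A\cdot E)E$, which are the pullbacks of the canonical class and of an ample class. The number $K_Y^2+\rk M$ does not change. So we may assume that $M$ contains no $(-1)$-curve, and it suffices to show $K_Y^2\geq0$.

This is clear if $K_Y$ is nef or $Y=\bbP^2$, and a $\bbP^1$-bundle has $K_Y^2=8\chi(\mcO_Y)=8$. Otherwise take $L=A+tK_Y$ and $E$ from the cone theorem, and write $E=E'+E''\in M\oplus M^\perp$. The lattice $M^\perp$ is negative definite and even, being orthogonal to $A$ and $K_Y$. As $E''\neq0$, we get $E'^2=-1-E''^2>0$. But $L\cdot E'=L\cdot E=0$ and $L^2\geq0$, so $L=0$ by \eqref{eq:hodge}. Thus $-K_Y$ is ample.
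\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
By Theorem~\ref{thm:standard} we may assume that $e_\bullet$ and $f_\bullet$ are standard. They have the same type, since $N$ is odd for the plane type and even for the quadric type. For the plane type,
\begin{equation}\label{eq:defect}
\sum_i(m_i^2-1)=12-n-K^2.
\end{equation}
If $K^2=12-n$, all $m_i$ equal $1$. Otherwise the sum is at most $9$ by Lemma~\ref{lem:bound}, so one $m_i$ equals $3$ and the others equal $1$. The $a_i$ are pairwise orthogonal, so mutations permute them freely. By \eqref{eq:gram} we may therefore assume, for either type, that $e_\bullet$ and $f_\bullet$ have the same ranks and the same Gram matrix. Define $\phi$ by $\phi(e_i)=f_i$.
\end{proof}

\section{Rank at Most 12 and the Blow-up of 9 Points}\label{se:ii}

In this section $K^2=12-n$, so that all $m_i$ equal $1$ by \eqref{eq:defect}.

A standard basis is determined by its type and its first Chern classes. Indeed, elements with the same rank and first Chern class differ by a multiple of $\sfp$, and we have $\chi(b_j+t\sfp,b_j+t\sfp)=1+2t$ and $\chi(b_1,a_i+t\sfp)=t$. We may thus denote the standard bases by $B(D;H,E_\bullet)$ and $B(D;F,F')$. We call $(H,E_\bullet)$, respectively $(F,F')$, the \emph{marking}. Tensoring with line bundles shows that a marking which occurs for one $D\in N$ occurs for all.

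\subsection{Twists and Cremona transformations}

\begin{lemma}\label{lem:twist}
The equivalence class of a standard basis depends neither on $D$, nor on the order of the $E_i$, nor on the order of $F,F'$.
\end{lemma}

\begin{proof}
Mutations of orthogonal pairs permute the $a_i$ in the plane type and exchange $b_2,b_3$ in the quadric type. This proves the claims on the order. It remains to translate $D$ by the members of a basis of $N$, and by reordering it suffices to treat $F$, respectively $H$ and $-E_l$.

In the quadric type, the equivalent basis $(b_2,2b_2-b_1,b_4,2b_4-b_3)$ is $B(D+F;F,F')$.

In the plane type, rotation replaces $b_1$ by $b_1-3b_2+3b_3$ and gives $B(D+H;H,E_\bullet)$. If instead we move $a_l$ to the right end, it becomes $a'=a_l+b_1-2b_2+b_3$, of rank $0$ with $c(a')=E_l$. Moving $b_3,b_2,b_1$ to the right past $a'$ replaces each $b_j$ by $b_j-a'$ and gives $B(D-E_l;H,E_\bullet)$.
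\end{proof}

\begin{lemma}\label{lem:cremona}
Let $B=B(D;H,E_\bullet)$ with $l\geq3$. Put $\alpha=H-E_1-E_2-E_3$ and $s_\alpha(C)=C+(\alpha\cdot C)\alpha$ for $C\in N$. Then $B$ is equivalent to a standard basis with marking $(s_\alpha H,s_\alpha E_\bullet)$.
\end{lemma}

\begin{proof}
Permute the $a_i$ so that $a_1,a_2,a_3$ come last. Move $b_1$ to the left past these three, which turns it into $x=b_1+a_1+a_2+a_3$. Then move the three to the right past $b_2$. In the resulting basis $B'$, the elements $x$ and $b_2$ are adjacent. They have the same rank and degree, so they are orthogonal by \eqref{eq:gram}, and a mutation exchanges them.

The element $z=b_2-x$ has $r(z)=d(z)=0$, so $\chi(z,-)=\chi(-,z)$ by \eqref{eq:skew}. Also $\chi(z,z)=2$. Hence $\sigma(v)=v-\chi(z,v)z$ is a rank-preserving isometry of $G$. It exchanges $x$ and $b_2$ and fixes the other members of $B'$. Therefore
\[
\sigma(B)\sim\sigma(B')\sim B'\sim B.
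\]
Since $c(z)=\alpha$, \eqref{eq:zero} gives $c(\sigma v)=s_\alpha c(v)$ for $v$ of rank zero. Applying this to $a_i$ and $b_{j+1}-b_j$ shows that $\sigma(B)$ is standard with the required marking.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
We may again assume that $e_\bullet$ and $f_\bullet$ are standard of the same type. In the quadric type, $F$ and $F'$ are the only isotropic classes of degree $2$, so Lemma~\ref{lem:twist} concludes the proof.

Otherwise let $(H,E_\bullet)$ and $(H',E'_\bullet)$ be the markings, and write $H'=hH-\sum\mu_iE_i$. As $H'$ has square $1$ and degree $3$,
\[
\sum\mu_i^2=h^2-1,\qquad\sum\mu_i=3(h-1).
\]
We claim that $\mu_i\geq0$. Suppose that $E_i\cdot E_j'<0$. Then $E_j'-E_i$ has square $\geq0$ and is orthogonal to $K$. Since $K\neq0$ and $K^2=12-n\geq0$, \eqref{eq:hodge} shows that $E_j'-E_i$ is isotropic and equal to $tK$ for some $t$. Then $-1=E_i\cdot E_j'=-1-t$, so $E_j'=E_i$. Hence at most one of the products $E_i\cdot E_j'$ is negative for fixed $i$, and it then equals $-1$. From $3H'=-K+\sum_jE_j'$ we get $3\mu_i=1+\sum_jE_i\cdot E'_j\geq0$, as claimed.

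It follows that $h\geq1$ and $0\leq\mu_i\leq h-1$. We argue by induction on $h$. If $h=1$, then $H'=H$. The $E_i$ are the only classes of square $-1$ and degree $1$ orthogonal to $H$. So $E_\bullet'$ is a permutation of $E_\bullet$, and Lemma~\ref{lem:twist} applies.

If $h>1$, then $\sum\mu_i=3(h-1)$ forces $l\geq3$. Order the $E_i$ so that $\mu_1\geq\mu_2\geq\cdots$. Then
\[
h^2-1=\sum_i\mu_i(\mu_i-\mu_3)+3\mu_3(h-1)\leq(h-1)\bigl((\mu_1-\mu_3)+(\mu_2-\mu_3)+3\mu_3\bigr),
\]
which is Noether's inequality $\mu_1+\mu_2+\mu_3\geq h+1$. Thus $H'\cdot s_\alpha H=2h-\mu_1-\mu_2-\mu_3<h$. We conclude by Lemma~\ref{lem:cremona} and induction.
\end{proof}

\subsection{Blow-up of 9 points}\label{se:nine}
Let $X$ be the blow-up of $\bbP^2_\bbC$ in $9$ very general points. They lie on a smooth cubic, whose strict transform $C$ is an anticanonical divisor. The restriction $\Pic(X)\to\Pic(C)$ is injective, since the vanishing of any given nonzero class is a proper closed condition on the points of the cubic. In particular, every curve on $X$ meets $C$. As in \cite{KO}, we study exceptional objects by restricting them to $C$. All functors below are derived.

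\begin{lemma}\label{lem:line}
An exceptional object $\mcE\in\mathsf D^b(X)$ of rank $1$ is an even shift of a line bundle.
\end{lemma}

\begin{proof}
The trace gives a splitting $\mcE^\vee\otimes\mcE=\mcO_X\oplus\mcR$. The spaces $\Hom^\bullet(\mcE,\mcE)$ and $H^\bullet(\mcO_X)$ are one-dimensional. By Serre duality, so are $\Hom^\bullet(\mcE,\mcE(-C))$ and $H^\bullet(\mcO_X(-C))$. Hence $\mcR$ and $\mcR(-C)$ have no hypercohomology, and neither has $\mcR|_C$. It follows that $\Hom(\mcE|_C,\mcE|_C)=\bbC$.

On a smooth curve, every object is a sum of shifts of vector bundles and torsion sheaves. So the indecomposable rank one object $\mcE|_C$ is a shifted line bundle, and $\mcR|_C=0$. The support of $\mcR$ is thus disjoint from $C$, hence finite. Having no hypercohomology, $\mcR$ vanishes. Therefore every fibre of $\mcE$ has total dimension one, which means that $\mcE$ is a shifted line bundle. The shift is even because the rank is $1$.
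\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nine}]
By Orlov's blow-up formula \cite{Orl}, $X$ has a full exceptional collection; fix one. Let $L_\bullet$ be a numerically exceptional collection of $12$ line bundles. By Theorem~\ref{thm:main}~(ii), some mutations and sign changes take the class of the fixed collection to $[L_\bullet]$. The corresponding mutations and shifts in $\mathsf D^b(X)$ give a full exceptional collection $\mcE_\bullet$ with $[\mcE_i]=[L_i]$. Since $\Pic(X)=N$, Lemma~\ref{lem:line} shows that $\mcE_i$ is a shift of $L_i$. So $L_\bullet$ is a full exceptional collection in the orbit of the fixed one.
\end{proof}

\section{Failure of Transitivity}\label{se:sharp}

We return to an arbitrary surface with $\chi(\mcO_X)=1$ and show that both hypotheses of Theorem~\ref{thm:main}~(ii) are necessary.

\begin{proposition}\label{prop:defect}
If $G$ has an exceptional basis and $K^2\neq12-n$, then $G$ has two inequivalent exceptional bases.
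\end{proposition}

\begin{proof}
By Theorem~\ref{thm:standard} and \eqref{eq:defect}, there is a basis $B$ of plane type with $m:=d(a_i)\geq3$ for some $i$. Suppose that a member $x$ of an exceptional basis is congruent to $\pm a_i$ modulo $mG$. By \eqref{eq:gram}, its pairings with all other members are divisible by $m$, so moving $x$ does not change it modulo $mG$. Hence every basis equivalent to $B$ has such a member.

The basis $B\otimes\mcO_X(E_i)$ has none. Ranks and first Chern classes leave only the possibility that $a_i\otimes\mcO_X(E_i)=a_i-\sfp$ is congruent to $a_i$, and this is excluded by $\chi(b_1,\sfp)=1$.
\end{proof}

\begin{example}\label{ex:real}
Let $Y$ be the blow-up of $\bbP^2_\bbR$ in $8$ general real points, twisted by the Bertini involution. Complex conjugation acts by $-1$ on $K_Y^\perp\subseteq\Pic(Y_\bbC)$, so $\Pic(Y)$ is generated by $h=-K_Y$, with $h^2=1$. The base point of $|h|$ is real, so $Y(\bbR)$ is nonempty and hence infinite. Let $X$ be the blow-up of $Y$ in two real points, with exceptional curves $C_1,C_2$. Then $n=5$ and $K^2=-1$. The classes
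\[
H=3h+2C_1-2C_2,\qquad E_1=2h+C_1-2C_2,\qquad E_2=2h+2C_1-C_2
\]
are pairwise orthogonal, with squares $1,-1,-1$ and degrees $3,1,3$. As $X$ has a real point, $\sfp\in G$. So there are $a_i\in G$ of rank zero with $c(a_i)=E_i$ and $\chi(\mcO_X,a_i)=0$. By \eqref{eq:RR}, the sequence $(a_1,a_2,[\mcO_X],[\mcO_X(H)],[\mcO_X(2H)])$ has an upper unitriangular Gram matrix. It is therefore an exceptional basis, and Proposition~\ref{prop:defect} applies.
\end{example}

For $n\geq13$ we use the involution from \cite[\S\,5]{Kra}. We detect its effect by a rotation number of the Coxeter element, in the spirit of the Toledo invariant.

\begin{proposition}\label{prop:ten}
If $G$ has an exceptional basis and $K^2=12-n<0$, then $G$ has two inequivalent exceptional bases.
\end{proposition}

\begin{proof}
Put $\langle v,w\rangle=\chi(v,w)+\chi(w,v)$. Let $P$ be the set of $z\in G_\bbC$ whose real and imaginary parts span a negative definite plane for this form. By \eqref{eq:zero} and the Hodge index theorem, $r(z)\neq0$ for $z\in P$. If $\chi(e,e)=1$, let $s_e(z)=z-\langle z,e\rangle e$ be the reflection in $e$. For $x\in G_\bbR$ and $x_t=x-t\langle x,e\rangle e$ we have $\chi(x_t,x_t)=\chi(x,x)-t(1-t)\langle x,e\rangle^2$. Hence the segment from $z\in P$ to $s_ez$ lies in $P$. So
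\[
\theta_e(z)=\arg\bigl(r(s_ez)/r(z)\bigr)\in(-\pi,\pi)
\]
is a well-defined continuous function on $P$. For an exceptional basis $e_\bullet$ put
\[
W(e_\bullet,z)=\sum_{j=1}^n\theta_{e_j}(z_{j-1}),\qquad\text{where } z_0=z,\quad z_j=s_{e_j}z_{j-1}.
\]
Semiorthogonality gives $\chi(z_n,e_j)=\chi(z_j,e_j)=-\chi(e_j,z_{j-1})=-\chi(e_j,z)$ for all $j$. Hence $r(z_n)=\chi(z_n,\sfp)=-r(z)$. Thus $W(e_\bullet,z)$ is an odd multiple of $\pi$, and in particular nonzero.

Sign changes do not affect $W$. A left mutation replaces $(e,f)$ by $(f',e)$ with $f'=s_ef$, and $s_fs_e=s_es_{f'}$. The continuous function
\[
\theta_e(z)+\theta_f(s_ez)-\theta_{f'}(z)-\theta_e(s_{f'}z)
\]
therefore takes values in $2\pi\bbZ$. It vanishes at the fixed points of $s_{f'}$, and every $z$ is joined within $P$ to the fixed point $(z+s_{f'}z)/2$. So it vanishes identically, and $W(-,z)$ is constant on equivalence classes.

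Now take a standard basis $B$. It is of plane type with $l\geq10$ and all $m_i=1$. The classes $-3H+E_1+\dots+E_{10}$ and $E_{11},\dots,E_l$ span a unimodular sublattice of $N$ containing $K$. Let $\iota$ be the involution of $N$ which is $1$ on this sublattice and $-1$ on its orthogonal complement. The complement contains $A=10H-3(E_1+\dots+E_{10})$, with $A^2=10$.

By \eqref{eq:RR}, $\phi(r,c,\ch_2)=(r,\iota c,\ch_2)$ is an isometry of $G_\bbQ$. It permutes the classes of line bundles. These generate $G$, because the $b_j$ and $b_1+a_i$ have rank one and self-pairing one and so are such classes. Thus $\phi(B)$ is an exceptional basis of $G$. By \eqref{eq:RR}, the element $z=(1,\sqrt{-1}\,A,-5)$ lies in $P$, and $\phi(z)=\bar z$. Consequently
\[
W(\phi(B),z)=W(B,\bar z)=-W(B,z)\neq W(B,z),
\]
so $\phi(B)$ is not equivalent to $B$.
\end{proof}

\begin{thebibliography}{CHS23}

\bibitem[BP94]{BP} A.~Bondal and A.~Polishchuk, \emph{Homological properties of associative algebras: the method of helices}, Russian Acad. Sci. Izv. Math. \textbf{42} (1994).

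\bibitem[Bou26]{Bou} P.~Bousseau, \emph{Geometric helices on del Pezzo surfaces from tilting}, arXiv:2603.22065.

\bibitem[CHS23]{CHS} W.~Chang, F.~Haiden and S.~Schroll, \emph{Braid group actions on branched coverings and full exceptional sequences}, arXiv:2301.04398.

\bibitem[EL16]{EL} A.~Elagin and V.~Lunts, \emph{On full exceptional collections of line bundles on del Pezzo surfaces}, Mosc. Math. J. \textbf{16} (2016).

\bibitem[HT20]{HT} A.~Harder and A.~Thompson, \emph{Pseudolattices, del Pezzo surfaces, and Lefschetz fibrations}, Trans. Amer. Math. Soc. \textbf{373} (2020); arXiv:1808.06345.

\bibitem[HP11]{HP} L.~Hille and M.~Perling, \emph{Exceptional sequences of invertible sheaves on rational surfaces}, Compos. Math. \textbf{147} (2011).

\bibitem[KM98]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Kra24]{Kra} J.~Krah, \emph{Mutations of numerically exceptional collections on surfaces}, Math. Z. \textbf{307} (2024), no.~78; arXiv:2211.07724.

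\bibitem[KO95]{KO} S.~Kuleshov and D.~Orlov, \emph{Exceptional sheaves on del Pezzo surfaces}, Russian Acad. Sci. Izv. Math. \textbf{44} (1995).

\bibitem[Kuz17]{Kuz} A.~Kuznetsov, \emph{Exceptional collections in surface-like categories}, Sb. Math. \textbf{208} (2017); arXiv:1703.07812.

\bibitem[Mor82]{Mor} S.~Mori, \emph{Threefolds whose canonical bundles are not numerically effective}, Ann. of Math. \textbf{116} (1982).

\bibitem[Nor26]{Nor} A.~Nordskova, \emph{Disconnected $\mathrm{Stab}(X)$ and infinitely many braid group orbits}, arXiv:2607.25391.

\bibitem[NV26]{NV} A.~Nordskova and M.~Van den Bergh, \emph{NCCRs of cones over del Pezzo surfaces}, arXiv:2604.11319.

\bibitem[Orl93]{Orl} D.~Orlov, \emph{Projective bundles, monoidal transformations, and derived categories of coherent sheaves}, Russian Acad. Sci. Izv. Math. \textbf{41} (1993).

\bibitem[Per18]{Per} M.~Perling, \emph{Combinatorial aspects of exceptional sequences on (rational) surfaces}, Math. Z. \textbf{288} (2018); arXiv:1311.7349.

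\bibitem[Via17]{Via} C.~Vial, \emph{Exceptional collections, and the N\'eron--Severi lattice for surfaces}, Adv. Math. \textbf{305} (2017); arXiv:1504.01776.

\end{thebibliography}

\end{document}
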